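\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{algorithm}[theorem]{Algorithm}{\bfseries}{}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\LD}{\mathcal{LD}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{A Short Proof of the Nearly-Quadratic Gap Between Adaptive and Non-Adaptive Testers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We prove that for every integer $t\geq3$ and every sufficiently small $\epsilon>0$, some graph property (depending on $\epsilon$) has adaptive query complexity $q=\Theta(\epsilon^{-1})$ and non-adaptive query complexity $Q=\Theta(q^{2-2/t})$ at proximity $\epsilon$. Hurwitz (\cite{Hur}) proved this for $t\geq8$, up to polylogarithmic factors, by a structural analysis of blow-up collections.

Our proof is self-contained and needs no structural analysis. The property bounds the maximum degree and the \emph{number of closed walks} of length $t$, and one variance computation shows that both testers can estimate this number.
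\end{abstract}

\section{Introduction}

This paper is about how many queries adaptivity can save in the dense-graph model (\cite{GGR}). The input is a simple undirected graph $G=([N],E)$, and a query reveals whether two chosen vertices are adjacent. We call $G$ \emph{$\epsilon$-close} to a graph property $\Pi$ if changing fewer than $\epsilon N^2$ adjacencies can put it in $\Pi$, and \emph{$\epsilon$-far} otherwise.

An \emph{$\epsilon$-tester} for $\Pi$ is a randomized algorithm that accepts each member of $\Pi$, and rejects each graph $\epsilon$-far from $\Pi$, with probability greater than $2/3$.

\subsection{Adaptive and Non-Adaptive Testers}

A tester is \emph{non-adaptive} if it fixes its queries before seeing any answer. Write $q$ for the least worst-case number of queries made by an $\epsilon$-tester for $\Pi$, and $Q$ for the same minimum over non-adaptive testers. The canonical transformation of Goldreich and Trevisan (\cite{GT}) gives $Q=O(q^2)$, and several papers have asked how much of this loss is necessary.

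Gonen and Ron (\cite{GoR}) found the first gap, with exponent $4/3$, using a lower bound of Bogdanov and Trevisan (\cite{BT}). Their property, bipartiteness together with maximum degree $O(\epsilon N)$, is \emph{proximity-dependent}: its definition involves $\epsilon$. Goldreich and Ron (\cite{GR}) reached exponent $3/2$ with a fixed property, and exponents $2-2/t$ with promise problems. Hurwitz (\cite{Hur}) traded the promise for proximity-dependence, obtaining $q=\widetilde\Theta(\epsilon^{-1})$ and $Q=\widetilde\Theta(q^{2-2/t})$ for every integer $t\geq8$.

Later, Goldreich and Wigderson (\cite{GW}) used robustly self-ordered graphs to realize every exponent in $[1,2]$. Their complexities are functions of $N$, determined up to factors polylogarithmic in $N$, whereas the bounds of \cite{Hur} do not involve $N$.

We give a short proof of Hurwitz's theorem. It also covers $3\leq t<8$ and removes the logarithmic factors.

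\begin{theorem}[Main Theorem]\label{thm:main}
Let $t\geq3$ be an integer. For every sufficiently small $\epsilon>0$ there is a graph property $\Pi$ whose adaptive and non-adaptive query complexities at proximity $\epsilon$ are $q=\Theta(\epsilon^{-1})$ and $Q=\Theta(q^{2-2/t})$.
\end{theorem}

Here and below, implicit constants depend only on $t$. The upper bounds hold for every $N$, and the lower bounds for every sufficiently large $N$.

\subsection{Closed Walks in Place of Blow-Up Collections}

The property in \cite{Hur} consists of the low-degree graphs that are disjoint unions of blow-ups of a $t$-cycle. Most of the work there goes into recovering this exact structure from a graph that passes the test. One clusters the vertices by their neighborhoods, cleans the clusters, packs disjoint witnesses, and shows separately for each tester that it finds a witness.

Theorem \ref{thm:main} lets us choose the property, and we choose one with no structure to recover. Our $\Pi$ (Definition \ref{def:property}) consists of the low-degree graphs whose number of closed walks of length $t$ is at most a certain \emph{positive} threshold. A graph slightly above the threshold is repaired by isolating a few vertices, so a tester only has to estimate one number. Our two testers use the same estimator with different sample sizes.

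\begin{theorem}[Adaptive Tester]\label{thm:adaptive}
$\Pi$ has an $\epsilon$-tester making $O(\epsilon^{-1})$ queries.
\end{theorem}

\begin{theorem}[Non-Adaptive Tester]\label{thm:nonadaptive}
$\Pi$ has a non-adaptive $\epsilon$-tester making $O(\epsilon^{-2+2/t})$ queries.
\end{theorem}

The threshold is placed so as to separate blow-ups of $t$-cycles from blow-ups of $2t$-cycles. This gives matching lower bounds.

\begin{lemma}\label{lem:lower}
Every $\epsilon$-tester for $\Pi$ makes $\Omega(\epsilon^{-1})$ queries, and every non-adaptive one makes $\Omega(\epsilon^{-2+2/t})$ queries.
\end{lemma}

These three statements together are Theorem \ref{thm:main}.

Several ideas come from earlier work. The hard instances for Lemma \ref{lem:lower}, and the plan of counting cycles among the queries, are those of Goldreich and Ron (\cite{GR}, Lemma 5.6; see also \cite{BT}). Imposing a degree bound and testing it separately follows \cite{GoR} and \cite{Hur}. Properties defined by inequalities on subgraph densities were studied for another purpose in \cite{GS} and \cite{GSS}, and our variance bound is the usual second-moment calculation for subgraph counts. No result from these papers is assumed below.

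\subsection{Organization of the Paper}

Section \ref{sec:basics} defines $\Pi$ and analyzes the estimator. Sections \ref{sec:adaptive} and \ref{sec:nonadaptive} give the two testers for inputs that are close to having low degree, and section \ref{sec:promise} extends them to all inputs. The appendices prove the degree test and the lower bounds, whose counterparts \cite{Hur} quotes from earlier work.

\section{Notation and Basics}\label{sec:basics}

Fix $t\geq3$, and define the constants $\eta=(12t\,3^t)^{-1}$ and $k=40\cdot18^t\eta^{-2}$. Given $0<\epsilon\leq4\eta^2$, choose a multiple $n$ of $2t$ such that
\begin{equation}\label{eq:n}
12\eta\leq\epsilon n\leq24\eta.
\end{equation}
This is possible because $12\eta/\epsilon\geq3/\eta>2t$. Thus $n=\Theta(\epsilon^{-1})$ and $n\geq3/\eta$. Let $\LD$ be the property of having maximum degree at most $D=\lfloor3N/n\rfloor$.

A \emph{closed walk} is a tuple $(v_1,\ldots,v_t)$ of vertices, not necessarily distinct, such that $v_1v_2,\ldots,v_{t-1}v_t,v_tv_1$ are edges. Set
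\[
w(G)=\frac{n^{t-1}}{N^t}\cdot\#\{\text{closed walks in }G\}.
\]
Let $z$ be the number of sequences in $\{\pm1\}^t$ with sum $0$. Each vertex of a $2t$-cycle starts $z$ closed walks. Each vertex of a $t$-cycle starts $z+2$, since a walk may also go once around in either direction. Our threshold is $\theta=z+1$.

\begin{definition}[The Property]\label{def:property}
$\Pi=\{G\in\LD: w(G)\leq\theta\}$.
\end{definition}

Call $G$ \emph{bad} if it is $\frac\epsilon2$-close to $\LD$ but $\epsilon$-far from $\Pi$. The next lemma is all we need to know about such graphs.

\begin{lemma}\label{lem:repair}
Every bad graph $G$ has a spanning subgraph $G'\in\LD$ with $w(G')>\theta+\eta$.
\end{lemma}

\begin{proof}
Since $\LD$ is closed under deleting edges, we can reach some $G'\in\LD$ by deleting fewer than $\frac\epsilon2N^2$ edges of $G$. Obtain $G''$ from $G'$ by isolating the $\lceil\eta N\rceil$ vertices that start the most closed walks. Then $w(G'')\leq(1-\eta)w(G')$. The number of further deletions is at most
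\[
\lceil\eta N\rceil D\leq2\eta ND\leq6\eta N^2/n\leq\tfrac\epsilon2N^2,
\]
where the first inequality uses the fact that $D=0$ if $\eta N<1$. As $G$ is $\epsilon$-far from $\Pi$, we have $G''\notin\Pi$, so $w(G'')>\theta$. Hence $w(G')>\theta/(1-\eta)\geq\theta+\eta$.\qed
\end{proof}

A \emph{sample} is a list of independent, uniformly random vertices; different positions count as different entries even if they hold the same vertex. For independent samples $S_1,\ldots,S_t$ of sizes $s_1,\ldots,s_t$, define
\[
X(G)=\frac{n^{t-1}}{s_1\cdots s_t}\cdot\#\{\text{closed walks of $G$ in }S_1\times\cdots\times S_t\}.
\]
Note that $\Ex X(G)=w(G)$, and that deleting edges cannot increase $X(G)$.

\begin{lemma}\label{lem:estimate}
Suppose that
\begin{equation}\label{eq:sizes}
\prod_{j\in J}s_j\geq k\,n^{\abs J-1}\qquad\text{for every nonempty }J\subseteq[t].
\end{equation}
Then the event $X(G)>\theta+\frac\eta2$ has probability at most $1/10$ if $G\in\Pi$, and at least $9/10$ if $G$ is bad.
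\end{lemma}

\begin{proof}
First let $G\in\LD$, so that a random vertex is adjacent to any given vertex with probability at most $3/n$. Consider two tuples in $S_1\times\cdots\times S_t$, and let $J$ be the set of coordinates in which they use the same entry. If $J=\emptyset$, they are independent.

Suppose $J\neq\emptyset$. The first tuple is a closed walk with probability at most $(3/n)^{t-1}$. Given the first tuple, expose the $t-\abs J$ remaining entries of the second in cyclic order, starting from a coordinate in $J$. Each must be adjacent to its predecessor, so both tuples are closed walks with probability at most $(3/n)^{2t-1-\abs J}$. This also bounds the covariance of the two events. A given $J$ arises for at most a $1/\prod_{j\in J}s_j$ fraction of the pairs of tuples, so
\[
\Var X(G)\leq n^{2t-2}\sum_{J\neq\emptyset}\frac{(3/n)^{2t-1-\abs J}}{\prod_{j\in J}s_j}
\leq9^t\sum_{J\neq\emptyset}\frac{n^{\abs J-1}}{\prod_{j\in J}s_j}\leq\frac{18^t}{k}=\frac{\eta^2}{40}.
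\]
By Chebyshev's inequality, $\abs{X(G)-w(G)}\leq\frac\eta2$ with probability at least $9/10$. This settles the case $G\in\Pi$. If $G$ is bad, apply the same bound to the subgraph $G'$ of Lemma \ref{lem:repair} and use $X(G)\geq X(G')$.\qed
\end{proof}

\section{Adaptively Testing $\Pi$ Given a Promise}\label{sec:adaptive}

In this section and the next, the input is promised to be $\frac\epsilon2$-close to $\LD$, so only bad graphs have to be rejected. The adaptive tester takes $S_1$ of constant size and follows edges from each sample to the next. In a low-degree graph it expects to reach only constantly many vertices.

\begin{algorithm}\label{alg:adaptive}
\textsc{AdaptiveWalkTest}$(G)$
\begin{enumerate}
\item Draw $S_1$ of size $k$ and $S_2,\ldots,S_t$ of size $kn$. Let $R_1=S_1$.
\item For $j=1,\ldots,t-1$, query $R_j\times S_{j+1}$, and let $R_{j+1}$ consist of the entries of $S_{j+1}$ with a neighbor in $R_j$. Then query $R_t\times S_1$. If at any point this would take more than $M=10t(3k)^{t+1}n$ queries in total, stop and \textsc{Reject}.
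\item \textsc{Reject} if $X(G)>\theta+\frac\eta2$, and \textsc{Accept} otherwise.
\end{enumerate}
\end{algorithm}

The algorithm makes at most $M=O(\epsilon^{-1})$ queries. Every closed walk in $S_1\times\cdots\times S_t$ lies in $R_1\times\cdots\times R_t$, so the answers in step 2 determine $X(G)$.

\begin{lemma}\label{lem:adaptive}
Algorithm \ref{alg:adaptive} accepts each $G\in\Pi$ with probability at least $8/10$, and rejects each bad graph with probability at least $9/10$.
\end{lemma}

\begin{proof}
The sample sizes satisfy \eqref{eq:sizes}. By Lemma \ref{lem:estimate}, it is enough to show that step 2 rejects $G\in\Pi$ with probability at most $1/10$. Imagine running it with no limit on the queries. Since $S_{j+1}$ is independent of $R_j$, we have $\Ex\abs{R_{j+1}}\leq kn\cdot\frac3n\cdot\Ex\abs{R_j}$, and so $\Ex\abs{R_j}\leq(3k)^j$. The expected number of queries is therefore at most $t(3k)^t\cdot kn\leq M/10$, and Markov's inequality finishes the proof.\qed
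\end{proof}

\section{Non-adaptively Testing $\Pi$ Given a Promise}\label{sec:nonadaptive}

A non-adaptive tester does not know which entries will be reached. Ours queries all pairs between consecutive samples, and gives the samples equal sizes.

\begin{algorithm}\label{alg:nonadaptive}
\textsc{NonAdaptiveWalkTest}$(G)$
\begin{enumerate}
\item Draw $S_1,\ldots,S_t$, each of size $s=\lceil kn^{1-1/t}\rceil$.
\item Query $S_1\times S_2,\ \ldots,\ S_{t-1}\times S_t$ and $S_t\times S_1$.
\item \textsc{Reject} if $X(G)>\theta+\frac\eta2$, and \textsc{Accept} otherwise.
\end{enumerate}
\end{algorithm}

This takes $ts^2=O(\epsilon^{-2+2/t})$ queries.

\begin{lemma}\label{lem:nonadaptive}
Algorithm \ref{alg:nonadaptive} accepts each $G\in\Pi$, and rejects each bad graph, with probability at least $9/10$.
\end{lemma}

\begin{proof}
For $1\leq j\leq t$ we have $s^j\geq kn^{j-j/t}\geq kn^{j-1}$, so Lemma \ref{lem:estimate} applies.\qed
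\end{proof}

\section{Removing the Promise}\label{sec:promise}

It remains to reject graphs that are far from $\LD$. Gonen and Ron (\cite{GoR}) do this with $\widetilde O(\epsilon^{-1})$ queries. We avoid the logarithms by comparing the average degree with the average of the degrees truncated at $D$. The two agree on $\LD$, and their difference controls the distance to $\LD$.

\begin{lemma}\label{lem:degree}
There is a non-adaptive algorithm making $O(\epsilon^{-1})$ queries that accepts each $G\in\LD$, and rejects each graph $\frac\epsilon2$-far from $\LD$, with probability at least $9/10$.
\end{lemma}

Appendix \ref{app:degree} contains the proof. Both upper bounds now follow.

\begin{proof}[Theorems \ref{thm:adaptive} and \ref{thm:nonadaptive}]
Run the algorithm of Lemma \ref{lem:degree} alongside Algorithm \ref{alg:adaptive} or Algorithm \ref{alg:nonadaptive}, respectively, and accept if both accept. The numbers of queries are as claimed. By Lemmas \ref{lem:adaptive}, \ref{lem:nonadaptive} and \ref{lem:degree}, a graph in $\Pi$ is accepted with probability at least $7/10$. A graph $\epsilon$-far from $\Pi$ is either $\frac\epsilon2$-far from $\LD$ or bad, so it is rejected with probability at least $9/10$.\qed
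\end{proof}

\section{Conclusions}

The hierarchy of \cite{Hur} already appears in the task of counting closed walks in a low-degree graph. Both complexities can be read off from condition \eqref{eq:sizes}. An adaptive tester can afford samples of sizes about $1,n,\ldots,n$, because it explores only the entries it reaches. A non-adaptive tester pays for all pairs, and uses $t$ samples of size about $n^{1-1/t}$.

As in \cite{Hur}, the property depends on $\epsilon$ and the testers have two-sided error. We have not addressed the questions raised there about lifting these two restrictions. Nor does our argument yield the testers of \cite{Hur} for blow-up collections of a general graph, which the main theorem no longer needs.

\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{lem:degree}}\label{app:degree}

Write $\delta=D/N\leq3/n$, $d(v)=\deg(v)/N$ and $x_+=\max(x,0)$. A \emph{trial} makes two independent measurements. It finds the fraction $\hat\rho$ of edges among $kn$ random pairs from $[N]^2$. It also picks a random vertex $v$ and finds the fraction $\hat d$ of neighbors of $v$ in a sample of size $kn$. Its outcome is
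\[
Y=n\bigl(\hat\rho-\min(\hat d,\delta)\bigr).
\]
The algorithm runs $k$ independent trials and rejects if their average exceeds $3\eta$. This takes $2k^2n=O(\epsilon^{-1})$ non-adaptive queries.

Since $\Ex\hat\rho=\Ex\hat d$, the mean of $Y$ is $\mu=n\,\Ex(\hat d-\delta)_+$. Moreover, $\Var(n\hat\rho)\leq n\,\Ex\hat\rho=n\,\Ex\hat d\leq3+\mu$, and $n\min(\hat d,\delta)$ lies in $[0,3]$. So the average of the trials has variance at most $(12+\mu)/k$.

If $G\in\LD$, then $d(v)\leq\delta$ for all $v$, and
\[
\mu\leq n\,\Ex\bigl|\hat d-d(v)\bigr|\leq n\sqrt{\delta/(kn)}\leq\sqrt{3/k}\leq\eta.
\]
By Chebyshev's inequality, $G$ is rejected with probability at most $13/(4\eta^2k)<1/10$.

Suppose instead that $G$ is $\frac\epsilon2$-far from $\LD$. Marking $(\deg(v)-D)_+$ edges at each vertex $v$ and deleting all marked edges puts $G$ in $\LD$, so $\sum_v(\deg(v)-D)_+\geq\frac\epsilon2N^2$. By Jensen's inequality and \eqref{eq:n},
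\[
\mu\geq n\,\Ex(d(v)-\delta)_+\geq\epsilon n/2\geq6\eta.
\]
Acceptance then requires a deviation of at least $\mu/2$ from the mean, which has probability at most $4(12+\mu)/(k\mu^2)\leq52/(36\eta^2k)<1/10$.\qed

\section{Proof of Lemma \ref{lem:lower}}\label{app:lower}

\paragraph{The instances.}
Let $m=n/(2t)$. Give each $v\in[N]$ an independent uniform label $(a_v,i_v,x_v)\in[m]\times\mathbb Z_t\times\mathbb Z_2$. Call a pair $uv$ \emph{relevant} if $a_u=a_v$ and $i_u-i_v=\pm1$. Let $\sigma(uv)=1$ if $\{i_u,i_v\}=\{0,1\}$, and $\sigma(uv)=0$ otherwise. For $b\in\{0,1\}$, the edges of $G_b$ are the relevant pairs with
\[
x_u+x_v=b\,\sigma(uv)\pmod2.
\]
The same rule defines a $2$-regular graph on the $n$ labels, and two vertices are adjacent exactly when their labels are. The graph on labels is a disjoint union of $t$-cycles if $b=0$, and of $2t$-cycles if $b=1$.

Let $N\to\infty$ with $n$ fixed. With probability $1-o(1)$, every label is used $(1+o(1))N/n$ times. In that case both graphs are in $\LD$, and
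\[
w(G_0)=z+2+o(1),\qquad w(G_1)=z+o(1).
\]
So $G_1\in\Pi$, whereas putting $G_0$ in $\Pi$ requires destroying at least $\frac12N^t/n^{t-1}$ closed walks. An edge of $G_0$ lies on at most $2tD^{t-2}$ closed walks. By \eqref{eq:n}, the number of edges to be deleted is thus at least
\[
\frac{N^t/(2n^{t-1})}{2t(3N/n)^{t-2}}=\frac{27\eta N^2}{n}>\epsilon N^2.
\]
Hence any $\epsilon$-tester accepts $G_1$ with probability at least $\frac23-o(1)$, and $G_0$ with probability at most $\frac13+o(1)$.

\paragraph{Adaptive testers.}
The empty graph is in $\Pi$. Fix the coins of a tester making $q$ queries. Each query that it makes on the empty graph is an edge of $G_0$ with probability at most $2/n$, so its runs on these two inputs differ with probability at most $2q/n$. Averaging over the coins gives $2q/n\geq\frac13-o(1)$, that is, $q=\Omega(\epsilon^{-1})$.

\paragraph{Non-adaptive testers.}
Suppose that a non-adaptive tester makes $Q\leq\frac18m^{2-2/t}$ queries, and fix its coins. The queries form a graph $F$ on $[N]$; let $F'$ be the subgraph formed by the relevant ones.

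We first show that $F'$ is unlikely to have a long cycle. If $\lambda_1,\ldots,\lambda_N$ are the adjacency eigenvalues of $F$, then the number of $\ell$-cycles in $F$ is at most $\sum_j\lambda_j^\ell\leq(\sum_j\lambda_j^2)^{\ell/2}\leq(2Q)^{\ell/2}$, a classical bound (cf.\ \cite{Alon}). Such a cycle lies in $F'$ only if $a_v$ is constant on it, which has probability $m^{1-\ell}$. So $F'$ has a cycle of length at least $t$ with probability at most
\[
\sum_{\ell\geq t}(2Q)^{\ell/2}m^{1-\ell}\leq\sum_{\ell\geq t}2^{-\ell}m^{1-\ell/t}\leq2^{1-t}\leq\frac14.
\]

Now fix all the $a_v$ and $i_v$, which determine $F'$ and $\sigma$, and suppose that $F'$ has no such cycle. Along any cycle of $F'$, the values $i_v$ then miss some element of $\mathbb Z_t$. They therefore move along a path and return to their start, crossing $\{0,1\}$ an even number of times. Thus $\sigma$ sums to $0$ modulo $2$ on every cycle of $F'$.

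It follows that there are $y_v\in\mathbb Z_2$ with $\sigma(uv)=y_u+y_v$ on all edges of $F'$: solve these equations on a spanning forest, and note that every other edge closes a cycle. (This is Harary's balance criterion, \cite{Har}.) Consequently $G_1$ with bits $x_v$ answers every query exactly as $G_0$ does with bits $x_v+y_v$; irrelevant pairs are non-edges in both. Both bit vectors are uniform, so the answers have the same distribution.

Averaging over the $a_v$, the $i_v$ and the coins, the probabilities of accepting $G_0$ and $G_1$ differ by at most $\frac14$. For large $N$ this contradicts the gap of $\frac13-o(1)$ found above. Hence $Q>\frac18m^{2-2/t}=\Omega(\epsilon^{-2+2/t})$.\qed

\end{document}
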